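\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\tod}{\stackrel{d}{\to}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\LCS}{LCS}

\title{Periodic words, common subsequences and concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bukh and Cox determined, up to a bounded error, the expected length of the longest common subsequence (LCS) of a random word and a periodic word, and they characterized when this length is asymptotically normal. We give a short proof of their theorem.

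The starting point is that $\LCS(R,W^q)$ is a concave function of~$q$. Its Legendre transform is computed, up to a bounded error, by a finite automaton that reads~$R$, and the initial state of the automaton does not matter. These two facts replace both the construction and the analysis of the particle system in the original proof.
\end{abstract}

\section{Introduction}

\paragraph{Longest common subsequences.}
Let $\Sigma$ be a finite alphabet with at least two symbols. A \emph{word} of length $\len R=n$ is a sequence $R=R_0\dotsb R_{n-1}$ of symbols from~$\Sigma$. For two words $R$ and $V$, let $\LCS(R,V)$ be the greatest length of a word that can be obtained from each of them by deleting symbols. The notation $R\sim\Sigma^n$ means that $R$ is uniformly distributed on~$\Sigma^n$.

Chv\'atal and Sankoff~\cite{CS} proved that the expected LCS of two independent random words of length $n$ is asymptotic to a constant multiple of~$n$. Finer information about this random variable has been hard to obtain. Much more can be said if one of the two words is periodic.

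\paragraph{Periodic words.}
Fix a word $W$ of length $k\geq 1$. Let $W^q$ be the concatenation of $q$ copies of $W$, and for real $x\geq 0$ let $W^{(x)}$ consist of the first $\lfloor x\rfloor$ symbols of $WWW\dotsb$. Matzinger, Lember and Durringer~\cite{MLD} studied the variance of $\LCS(R,W^{(n)})$ over the binary alphabet. The general picture is given by the main theorem of Bukh and Cox~\cite[Theorem~1]{BC}, which we reprove here.

\begin{theorem}[Bukh--Cox]\label{thm:main}
For a real number $\rho>0$ and $R\sim\Sigma^n$, put $L_n\eqdef\LCS(R,W^{(\rho n)})$. There are constants $\gamma_W(\rho)$ and $\tau_W(\rho)$ such that
\[
  \E L_n=\gamma_W(\rho)\,n-\tau_W(\rho)\sqrt n+O(1),
\]
and the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{m:linear} The function $\gamma_W$ is non-negative and piecewise linear.
\item\label{m:concave} The function $\gamma_W$ is concave.
\item\label{m:tau} If the slope of $\gamma_W$ changes at $\rho$, then $\tau_W(\rho)>0$. Otherwise $\tau_W(\rho)=0$.
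\item\label{m:normal} Suppose that $\rho>1/\abs\Sigma$, that $\tau_W(\rho)=0$, and that either $\gamma_W$ has positive slope at $\rho$ or $W$ omits a symbol of~$\Sigma$. Then $L_n$ has linear variance and is asymptotically normal.

If $\tau_W(\rho)\neq0$, then $L_n$ has linear variance and is not asymptotically normal.

In the remaining cases $\Var L_n=o(n)$.
\item\label{m:alg} The functions $\gamma_W$ and $\tau_W$ can be computed from $W$ by an algorithm.
\end{enumerate}
\end{theorem}

The proof in~\cite{BC} goes through a system of $k$ labeled particles, the \emph{frog dynamics}. A case analysis matches the individual hops of the frogs with the dynamic programming recurrence for the LCS. The authors then show that the resulting Markov chain has a single recurrent class, that this class is aperiodic, and that the frogs have distinct speeds. They finish by applying central limit theorems, a Chernoff bound and a Berry--Esseen bound for Markov chains. This is the only proof that we know of. The later work of Briggs, Parker, Schwieder and Wells~\cite{BPSW}, which computes $\gamma_W$ for $W=12\dotsb kk\dotsb21$, builds on it.

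\paragraph{Conjugate partitions.}
We need none of the steps just listed. Put $f_R(q)\eqdef\LCS(R,W^q)$ for integers $q\geq0$. The increments of $f_R$ lie in $\{0,\dotsc,k\}$ and are eventually zero. They also turn out to be non-increasing, so they form a partition. We work with the conjugate partition, scaled by~$k$:
\begin{equation}\label{eq:defD}
  D_m(R)\eqdef k\cdot\bigl|\{q\geq1: f_R(q)-f_R(q-1)>k-m\}\bigr|,\qquad m=1,\dotsc,k.
\end{equation}
Note that $D_1\leq\dotsb\leq D_k$.

\medskip
\noindent\textbf{Example.} For $W=ab$ and $R=aabba$, the values of $f_R$ are $0,2,3,4,5,5,\dotsc$. The nonzero increments are $2,1,1,1$, and so $D_1(R)=2$ and $D_2(R)=8$.
\medskip

The constants in Theorem~\ref{thm:main} are determined by the means and variances of the~$D_m$.

\begin{theorem}\label{thm:formula}
For $R\sim\Sigma^n$ and $1\leq m\leq k$, the limits
\[
  s_m\eqdef\lim_{n\to\infty}\frac{\E D_m(R)}{n}\qquad\text{and}\qquad
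  \sigma_m^2\eqdef\lim_{n\to\infty}\frac{\Var D_m(R)}{n}
\]
exist, and are rational numbers computable from~$W$. They satisfy $1/\abs\Sigma=s_1\leq\dotsb\leq s_k$ and $\sigma_m>0$. Moreover,
\begin{equation}\label{eq:constants}
  \gamma_W(\rho)=\frac1k\sum_{m=1}^k\min\{\rho,s_m\},\qquad
  \tau_W(\rho)=\frac1{k\sqrt{2\pi}}\sum_{m:\,s_m=\rho}\sigma_m .
\end{equation}
\end{theorem}

These are the formulas of~\cite{BC}, with $D_m$ in the role of the displacement of the $m$th frog (see Section~\ref{sec:remarks}).

The techniques that we use are not new. Lemma~\ref{lem:concave} is a special case of a monotonicity theorem in~\cite[Section~2.1]{BC}. We prove it by the standard path-crossing argument for the Monge property of the LCS; see Tiskin~\cite{Tiskin}. Our automaton comes from a max-plus linear recursion taken modulo constants, a device used for limit theorems by Resing et al.~\cite{Resing} and by Merlet~\cite{Merlet}. It is equivalent to the chain of unlabeled frogs, which serves in~\cite{BC,BPSW} to compute speeds for special words. What shortens the proof is that this automaton is tied to the LCS directly, through the Legendre transform and uniformly in the initial state.

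\medskip
Section~\ref{sec:concavity} contains the deterministic part of the argument. In Section~\ref{sec:random} we deduce Theorems~\ref{thm:main} and~\ref{thm:formula} from a general lemma on finite automata, which is proved in Appendix~\ref{apx}. Section~\ref{sec:remarks} contains some remarks. Implicit constants may depend on $\Sigma$, $W$, $\rho$ and the automaton at hand, but never on $R$ or~$n$.

\section{Concavity and automata}\label{sec:concavity}

\subsection{Concavity}
Define a two-way infinite word $U$ by $U_x\eqdef W_{x\bmod k}$ for $x\in\Z$. For integers $x\leq y$, write
\[
  U[x,y)\eqdef U_xU_{x+1}\dotsb U_{y-1}\qquad\text{and}\qquad \ell_R(x,y)\eqdef\LCS\bigl(R,U[x,y)\bigr).
\]
Cutting a common subsequence in two shows that
\begin{equation}\label{eq:split}
  \ell_{RR'}(x,y)=\max_{x\leq z\leq y}\bigl(\ell_R(x,z)+\ell_{R'}(z,y)\bigr).
\end{equation}

\begin{lemma}\label{lem:concave}
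For every word $R$ and every $q\geq1$, we have $f_R(q+1)+f_R(q-1)\leq 2f_R(q)$.
\end{lemma}
\begin{proof}
We may assume that $n=\len R\geq1$. A \emph{path} from $x$ to $y$ is a sequence of integers $x=p_0\leq\dotsb\leq p_n=y$. Its \emph{score} is the number of $t$ for which $R_t$ occurs in $U[p_t,p_{t+1})$. By~\eqref{eq:split}, the highest score of such a path is $\ell_R(x,y)$.

Take a best path $p$ from $0$ to $(q+1)k$ and a best path $p'$ from $k$ to~$qk$. Their scores are $f_R(q+1)$ and $f_R(q-1)$. Their pointwise minimum is a path from $0$ to $qk$, and their pointwise maximum is a path from $k$ to $(q+1)k$. Each of these new paths scores at most $f_R(q)$. So it is enough to check that each $t$ contributes at least as much to the new pair of paths as to the old pair.

The two intervals at step $t$ are the same for both pairs, up to order, unless the old ones are nested. In that case they are $[x,y)\supseteq[x',y')$, say, and the new ones are $[x,y')$ and $[x',y)$. If $R_t$ occurs in $U[x',y')$, then it occurs in both new intervals. If it occurs in $U[x,y)$, then it occurs in at least one of them.
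\end{proof}

Put $H_m\eqdef D_1+\dotsb+D_m$. Concavity lets us express the LCS through the $D_m$, and it identifies the $H_m$ with values of the Legendre transform of~$f_R$.

\begin{lemma}\label{lem:dual}
For every word $R$, every real $x\geq0$ and $1\leq m\leq k$,
\begin{align}
  \LCS(R,W^{(x)})&=\frac1k\sum_{i=1}^k\min\{x,D_i(R)\}+O(1),\label{eq:summin}\\
  H_m(R)&=k\max_{q\geq0}\bigl(f_R(q)-(k-m)q\bigr).\label{eq:legendre}
\end{align}
\end{lemma}
\begin{proof}
Let $\Delta_t=f_R(t)-f_R(t-1)$. Since $k\geq\Delta_1\geq\Delta_2\geq\dotsb\geq0$, double counting gives
\[
  f_R(q)=\sum_{t=1}^q\Delta_t=\sum_{i=1}^k\bigl|\{1\leq t\leq q:\Delta_t>k-i\}\bigr|=\sum_{i=1}^k\min\{q,D_i(R)/k\}.
\]
Thus \eqref{eq:summin} holds without error when $x=qk$. For $qk\leq x\leq(q+1)k$, both the left-hand side and the main term lie between $f_R(q)$ and $f_R(q+1)$, so the error is at most~$k$.

Double counting also gives $H_m(R)=k\sum_{t\geq1}\max\{0,\Delta_t-(k-m)\}$. The positive terms of this sum form an initial segment, which proves~\eqref{eq:legendre}.
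\end{proof}

\subsection{Automata}
An \emph{automaton} consists of a finite nonempty set $Q$ of states, together with a next state $ua\in Q$ and a weight $c(u,a)\in\R$ for each $u\in Q$ and $a\in\Sigma$. If we start at $u$ and read a word $R$, we arrive at a state $uR$ and collect the total weight
\[
  c(u,R)\eqdef\sum_{0\leq t<\len R}c(uR_0\dotsb R_{t-1},R_t).
\]

\begin{defn}\label{def:fs}
A real function $F$ on words is \emph{finite-state} if there is an automaton such that $F(R)=c(u,R)+O(1)$ for all words $R$ and \textbf{all} states~$u$.
\end{defn}

A linear combination of finite-state functions is finite-state: run the automata side by side and take the same combination of the weights.

\begin{lemma}\label{lem:fs}
The functions $H_m$ and $D_m$ are finite-state. Automata for them with integer weights can be constructed from~$W$.
\end{lemma}
\begin{proof}
As $D_m=H_m-H_{m-1}$, with $H_0=0$, it suffices to treat~$H_m$. Put $j=k-m$. Call $h\colon\Z\to\Z$ a \emph{profile} if $h(x+1)-h(x)\in\{0,1\}$ and $h(x+k)=h(x)+j$ for all~$x$. For a profile $h$, define
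\[
  (T_Rh)(y)\eqdef\max_{x\leq y}\bigl(h(x)+\ell_R(x,y)\bigr).
\]
Then $T_Rh$ is a profile as well. Indeed, $(T_Rh)(y+k)=(T_Rh)(y)+j$ because $U$ is periodic. Also, on passing from $y$ to $y+1$, each term in the maximum grows by $0$ or $1$, and the one new term is $h(y+1)\leq h(y)+1\leq(T_Rh)(y)+1$.

Let $Q$ be the set of the $\binom kj$ profiles with $h(0)=0$, and put
\[
  ha\eqdef T_ah-(T_ah)(0),\qquad c(h,a)\eqdef k\,(T_ah)(0).
\]
This automaton is explicit. If $a$ does not occur in $W$, then $T_ah=h$. Otherwise
\begin{equation}\label{eq:onestep}
  (T_ah)(y)=\max\{h(y),h(z)+1\},\qquad\text{where $z<y$ is largest with $U_z=a$.}
\end{equation}
The operators $T_R$ commute with adding constants, and $T_{RR'}=T_{R'}T_R$ by~\eqref{eq:split}. Hence $c(h,R)=k\,(T_Rh)(0)$ for every $h\in Q$ and every word~$R$.

It remains to estimate $(T_Rh)(0)$. Its term with $x=-qk$ equals $f_R(q)-jq$. Its terms with $-qk<x<-qk+k$ are at most $f_R(q)-jq+j$. By~\eqref{eq:legendre}, we conclude that $H_m(R)\leq c(h,R)\leq H_m(R)+kj$.
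\end{proof}

\section{Random words}\label{sec:random}

\subsection{Preliminaries}
We write $\tod$ for convergence in distribution, and we allow Gaussians to have variance zero. The next lemma has nothing to do with the LCS. Its proof is in Appendix~\ref{apx}.

\begin{lemma}\label{lem:clt}
For each finite-state function $F$ there are constants $\mu=\mu(F)$ and $\sigma=\sigma(F)\geq0$ with the following properties, where $X=F(R)-\mu n$ and $R\sim\Sigma^n$.
\begin{enumerate}[label=(\alph*)]
\item\label{c:mom} $\E X=O(1)$ and $\E X^2=\sigma^2n+O(\sqrt n)$.
\item\label{c:clt} $X/\sqrt n\tod\mathcal N(0,\sigma^2)$.
\item\label{c:abs} $\E\abs X=\sigma\sqrt{2n/\pi}+O(1)$.
\item\label{c:zero} If $\sigma=0$, then $F(V)=\mu\len V+O(1)$ for all words~$V$.
\item\label{c:alg} Given an automaton for $F$ with rational weights, one can compute $\mu$ and $\sigma^2$, and both are rational.
\end{enumerate}
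\end{lemma}

In particular, the limits in Theorem~\ref{thm:formula} exist, with $s_m=\mu(D_m)$ and $\sigma_m=\sigma(D_m)$. To see which variances vanish we compare two families of words, as is done in~\cite{BC}. Here the values on these words can be read directly from~\eqref{eq:defD}.

\begin{lemma}\label{lem:nondeg}
We have $1/\abs\Sigma=s_1\leq\dotsb\leq s_k$, and $\sigma_m>0$ for every~$m$. Furthermore, for $1\leq m\leq k$, we have $\sigma(H_m)=0$ if and only if $m=k$ and $W$ contains every symbol of~$\Sigma$.
\end{lemma}
\begin{proof}
The $s_m$ are ordered because the $D_m$ are. Let $B$ be the largest integer such that $W^{(B)}$ is a subsequence of~$R$. Then $D_1(R)=k\lfloor B/k\rfloor$. Appending a symbol to $R$ raises $B$ by one if that symbol is $U_B$, and leaves $B$ unchanged otherwise. So $\E B=n/\abs\Sigma$, and $s_1=1/\abs\Sigma$.

By Lemma~\ref{lem:clt}\ref{c:zero}, we have $\sigma(F)>0$ whenever $F(V)/\len V$ takes two different values, each on arbitrarily long words. For $V=W^N$ we have $f_V(q)=k\min\{q,N\}$, and so
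\[
  \frac{D_m(V)}{\len V}=1,\qquad \frac{H_m(V)}{\len V}=m .
\]
If some symbol $a$ is absent from $W$, then all $D_m$ and $H_m$ vanish on $a^N$, and we are done.

Suppose then that $W$ contains every symbol. Let $a$ occur $r$ times in $W$; as $\abs\Sigma\geq2$, we have $0<r<k$. For $V=a^{rN}$ we have $f_V(q)=r\min\{q,N\}$. So $D_m(V)/\len V$ equals $0$ if $m\leq k-r$ and $k/r$ otherwise, and neither value is~$1$. For $m<k$ it also follows that
\[
  \frac{H_m(V)}{\len V}=\max\Bigl\{0,\;k-\frac kr(k-m)\Bigr\}<m.
\]
Finally, every word $R$ is a subsequence of $W^{\len R}$. So \eqref{eq:legendre} gives $H_k(R)=k\len R$, and $\sigma(H_k)=0$.
\end{proof}

\subsection{Mean and limiting distribution of the LCS}
Fix $\rho>0$, and let $\gamma$ and $\tau$ denote the two right-hand sides in~\eqref{eq:constants}. For $R\sim\Sigma^n$, put $X_m\eqdef D_m(R)-s_mn$ and $\mathbf X\eqdef(X_1,\dotsc,X_k)$.

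For each $\theta\in\R^k$, Lemma~\ref{lem:clt} applies to $F=\sum\theta_mD_m$, which has $\mu(F)=\sum\theta_ms_m$. By part~\ref{c:mom} and polarization, the matrix $\frac1n\E\mathbf X\mathbf X^{\mathsf T}$ converges. By part~\ref{c:clt} and the Cram\'er--Wold theorem, $\mathbf X/\sqrt n$ converges in distribution to a centered Gaussian vector $\mathbf G=(G_1,\dotsc,G_k)$ with the limiting covariance matrix. In particular,
\begin{equation}\label{eq:varsum}
  \Var(G_1+\dotsb+G_m)=\sigma(H_m)^2.
\end{equation}
Define a continuous, positively homogeneous function on $\R^k$ by
\[
  \Psi(\mathbf x)\eqdef\frac1k\sum_{m:\,s_m<\rho}x_m+\frac1k\sum_{m:\,s_m=\rho}\min\{0,x_m\},
\]
and let $Z\eqdef\Psi(\mathbf G)$.

\begin{lemma}\label{lem:limit}
We have $\E L_n=\gamma n-\tau\sqrt n+O(1)$. Moreover, $(L_n-\gamma n)/\sqrt n\tod Z$ and $\frac1n\Var L_n\to\Var Z$.
\end{lemma}
\begin{proof}
Write $x^+=\max\{0,x\}$ and $g_m=\abs{\rho-s_m}\,n$. Then
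\[
  \min\{\rho n,D_m(R)\}-n\min\{\rho,s_m\}=
  \begin{cases}
    X_m-(X_m-g_m)^+&\text{if }s_m<\rho,\\
    \min\{0,X_m\}&\text{if }s_m=\rho,\\
    -(-X_m-g_m)^+&\text{if }s_m>\rho.
  \end{cases}
\]
If $s_m\neq\rho$, then $\E(\pm X_m-g_m)^+\leq\E X_m^2/g_m=O(1)$. Summing over $m$ and using~\eqref{eq:summin}, we obtain
\[
  \E\bigl|L_n-\gamma n-\Psi(\mathbf X)\bigr|=O(1).
\]
This gives the convergence in distribution. It also gives the mean, since by Lemma~\ref{lem:clt} we have $\E X_m=O(1)$ and
\[
  \E\min\{0,X_m\}=\tfrac12\bigl(\E X_m-\E\abs{X_m}\bigr)=-\sigma_m\sqrt{n/(2\pi)}+O(1).
\]

The non-negative variables $X_m^2/n$ converge in distribution to $G_m^2$, and their means converge to $\E G_m^2$. They are therefore uniformly integrable. The first display shows that $\abs{L_n-\gamma n}\leq\frac1k\sum\abs{X_m}+O(1)$, so the variables $(L_n-\gamma n)^2/n$ are uniformly integrable too. Hence the variances converge.
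\end{proof}

The moment generating function argument in the next proof is due to Tkocz; see~\cite[Appendix~B]{BC}.

\begin{lemma}\label{lem:notnormal}
If $\rho\in\{s_1,\dotsc,s_k\}$, then $Z$ is the minimum of two centered Gaussians, and is not itself Gaussian. In particular, $\Var Z>0$.
\end{lemma}
\begin{proof}
If $s_m=s_{m+1}$, then $X_m\leq X_{m+1}$, and so $G_m\leq G_{m+1}$ almost surely. As both are centered, they are almost surely equal. Thus all the $G_m$ with $s_m=\rho$ coincide, and $Z=\min\{Y,Y'\}$, where $Y=\frac1k\sum_{s_m<\rho}G_m$ and $Y'=\frac1k\sum_{s_m\leq\rho}G_m$.

Let $v=\max\{\Var Y,\Var Y'\}$. For $t>0$ we have $e^{-tZ}=\max\{e^{-tY},e^{-tY'}\}$, whence
\[
  e^{vt^2/2}\leq\E e^{-tZ}\leq2e^{vt^2/2}.
\]
If $Z$ had distribution $\mathcal N(\alpha,\beta)$, then $-\alpha t+(\beta-v)t^2/2$ would be bounded for $t>0$, forcing $\alpha=0$. But $\E Z=-\tau$, which is negative by Lemma~\ref{lem:nondeg}.
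\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:formula}}
Lemma~\ref{lem:limit} gives the expansion of $\E L_n$ with the constants~\eqref{eq:constants}. The other claims of Theorem~\ref{thm:formula} are contained in Lemmas~\ref{lem:fs}, \ref{lem:clt}\ref{c:alg} and~\ref{lem:nondeg}.

By~\eqref{eq:constants}, the function $\gamma_W$ is non-negative, piecewise linear and concave, and its slope changes exactly at $s_1,\dotsc,s_k$. Since every $\sigma_m$ is positive, $\tau_W$ is positive at these points and zero elsewhere. Both functions are specified by the computable rational numbers $s_m$ and~$\sigma_m^2$. This proves parts \ref{m:linear}, \ref{m:concave}, \ref{m:tau} and~\ref{m:alg} of Theorem~\ref{thm:main}.

It remains to prove part~\ref{m:normal}. If $\tau_W(\rho)\neq0$, then Lemmas~\ref{lem:limit} and~\ref{lem:notnormal} show that the variance is linear and the limit is not normal. If $\tau_W(\rho)=0$, then no $s_i$ equals~$\rho$. Let $m$ be the number of indices $i$ with $s_i<\rho$. Then $Z=(G_1+\dotsb+G_m)/k$ is Gaussian. By \eqref{eq:varsum} and Lemma~\ref{lem:nondeg}, its variance vanishes exactly when $m=0$, or when $m=k$ and $W$ contains every symbol. Now $m=0$ means that $\rho<1/\abs\Sigma$, and $m=k$ means that the slope $1-m/k$ of $\gamma_W$ at $\rho$ is zero. By Lemma~\ref{lem:limit}, we have $\Var L_n=o(n)$ in these two cases, and otherwise $L_n$ is asymptotically normal with linear variance.\qed

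\section{Remarks}\label{sec:remarks}
\begin{itemize}[leftmargin=*]
\item The frogs can be recovered from the proof of Lemma~\ref{lem:fs}. Place a frog at each of the $m$ residues $x$ modulo $k$ with $h(x+1)=h(x)$. By~\eqref{eq:onestep}, the operator $T_a$ raises $h(x+1)$ exactly when there is a $z\leq x$ such that $U_z=a$ and all of $z,\dotsc,x$ carry frogs. The frog at each such $x$ moves one step forward. This is the blind-frog process of~\cite[Section~2.1]{BPSW}, where its number of hops is shown to be the total displacement of the first $m$ labeled frogs. The number of hops caused by $R$ is $\sum_{y=1}^k(T_Rh-h)(y)=H_m(R)+O(1)$. Hence $D_m$ is within $O(1)$ of the displacement of the $m$th frog, from any initial arrangement, and $s_m$ is the speed of that frog.

\item Bukh and Cox also prove that, if $W$ is not a power of a shorter word, then the labeled chain has a unique stationary distribution and the speeds are distinct. Theorem~\ref{thm:main} needs neither fact, and we have not reproved them. Accordingly, we never had to assume anything about~$W$.

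\item The assumption $\abs\Sigma\geq2$, which is implicit in~\cite{BC}, is necessary. Over a one-symbol alphabet $L_n=\min\{n,\lfloor\rho n\rfloor\}$, and part~\ref{m:tau} fails at $\rho=1$.
\end{itemize}

\begin{thebibliography}{9}
\bibitem{BPSW} J.~Briggs, A.~Parker, C.~Schwieder and C.~Wells.
Frogs, hats and common subsequences. arXiv:2404.07285.

\bibitem{BC} B.~Bukh and C.~Cox.
Periodic words, common subsequences and frogs.
\emph{Ann. Appl. Probab.}, 32(2):1295--1332, 2022. arXiv:1912.03510.

\bibitem{CS} V.~Chv\'atal and D.~Sankoff.
Longest common subsequences of two random sequences.
\emph{J. Appl. Probab.}, 12:306--315, 1975.

\bibitem{Gordin} M.~I. Gordin.
The central limit theorem for stationary processes.
\emph{Dokl. Akad. Nauk SSSR}, 188:739--741, 1969.

\bibitem{MLD} H.~Matzinger, J.~Lember and C.~Durringer.
Deviation from mean in sequence comparison with a periodic sequence.
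\emph{ALEA}, 3:1--29, 2007.

\bibitem{Merlet} G.~Merlet.
Limit theorems for iterated random topical operators. arXiv:math/0503634.

\bibitem{Nagaev} S.~V. Nagaev.
Some limit theorems for stationary Markov chains.
\emph{Theory Probab. Appl.}, 2:378--406, 1957.

\bibitem{Resing} J.~A.~C. Resing, R.~E. de~Vries, G.~Hooghiemstra, M.~S. Keane and G.~J. Olsder.
Asymptotic behavior of random discrete event systems.
\emph{Stochastic Process. Appl.}, 36:195--216, 1990.

\bibitem{Tiskin} A.~Tiskin.
Semi-local string comparison: algorithmic techniques and applications. arXiv:0707.3619.
\end{thebibliography}

\appendix

\section{A limit theorem for finite-state functions}\label{apx}
We prove Lemma~\ref{lem:clt} by combining two classical methods: Gordin's martingale approximation~\cite{Gordin} and Nagaev's perturbation of the transition matrix~\cite{Nagaev}. Below, $\E_a$ is the average over $a\in\Sigma$, and $\one$ is the all-ones column vector.

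\paragraph{Reduction to a martingale.}
Take an automaton for~$F$. Since Definition~\ref{def:fs} allows any initial state, we may replace $Q$ by a minimal nonempty subset that is closed under the transitions. Reading random symbols then gives an irreducible Markov chain on~$Q$. Let $P$ be its transition matrix, and let the row vector $\nu$ be its stationary distribution. All entries of $\nu$ are positive, and $1$ is an algebraically simple eigenvalue of $P$ by the Perron--Frobenius theorem. Thus the range of $I-P$ consists of all vectors $w$ with $\nu w=0$.

Put $\bar c(u)=\E_ac(u,a)$ and $\mu=\nu\bar c$, and choose $b$ with $(I-P)b=\bar c-\mu\one$. Define new weights and a constant $\sigma\geq0$ by
\[
  d(u,a)\eqdef c(u,a)-\mu+b(ua)-b(u),\qquad \sigma^2\eqdef\sum_{u\in Q}\nu(u)\E_ad(u,a)^2 .
\]
Then $\E_ad(u,a)=0$ for every~$u$. The terms involving $b$ telescope, so
\begin{equation}\label{eq:mart}
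  F(V)-\mu\len V=d(u,V)+O(1)\qquad\text{for all states $u$ and all words $V$.}
\end{equation}

Let $M_n=d(u,R)$, where $u$ has distribution $\nu$ and is independent of $R\sim\Sigma^n$. This is a sum of $n$ martingale differences, each of variance~$\sigma^2$. So $\E M_n=0$ and $\E M_n^2=\sigma^2n$. Since $X=M_n+O(1)$, part~\ref{c:mom} follows. If $\sigma=0$, then $d$ vanishes identically, and \eqref{eq:mart} gives parts \ref{c:clt}, \ref{c:abs} and~\ref{c:zero}. For rational weights, $\nu$ and $b$ can be found by solving linear equations over the rationals, which gives part~\ref{c:alg}. It remains to prove parts \ref{c:clt} and~\ref{c:abs} when $\sigma>0$, and we may do so with $M_n$ in place of~$X$.

\paragraph{The characteristic function.}
For real $t$, define a matrix $P_t$ by
\[
  P_t(u,v)\eqdef\frac1{\abs\Sigma}\sum_{a:\,ua=v}e^{itd(u,a)},\qquad\text{so that}\qquad \E e^{itM_n}=\nu P_t^n\one .
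\]
Because $1$ is a simple eigenvalue of $P_0=P$, for small $t$ there are an eigenvalue $\lambda_t$ and an eigenvector $r_t$ of $P_t$, both analytic in $t$, with $\lambda_0=1$, $r_0=\one$ and $\nu r_t=1$.

Differentiate $P_tr_t=\lambda_tr_t$ at $t=0$. Since $\E_ad(u,a)=0$, we have $P_0'\one=0$, and so $(P-I)r_0'=\lambda_0'\one$. Multiplying by $\nu$ gives $\lambda_0'=0$. Hence $r_0'$ is a multiple of $\one$, and it is zero because $\nu r_0'=0$. Therefore $r_t=\one+O(t^2)$. As $\nu P(r_t-\one)=0$, we also get
\[
  \lambda_t=\nu P_tr_t=\nu P_t\one+\nu(P_t-P)(r_t-\one)=1-\sigma^2t^2/2+O(\abs t^3).
\]
The matrix $P_t$ does not increase the maximum norm. So, uniformly in $n$,
\[
  \E e^{itM_n}=\nu P_t^nr_t+O(t^2)=\lambda_t^n+O(t^2).
\]
Fix $\delta>0$ so small that these estimates hold, and $\abs{\lambda_t}\leq e^{-\sigma^2t^2/4}$, for $\abs t\leq\delta$. Apply the inequality $\abs{z^n-w^n}\leq n\abs{z-w}\max\{\abs z,\abs w\}^{n-1}$ to $z=\lambda_t$ and $w=e^{-\sigma^2t^2/2}$. This yields
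\begin{equation}\label{eq:char}
  \E e^{itM_n}-e^{-n\sigma^2t^2/2}=O\bigl(n\abs t^3e^{-n\sigma^2t^2/4}+t^2\bigr)\qquad\text{for }\abs t\leq\delta .
\end{equation}
Taking $t=\theta/\sqrt n$ for fixed $\theta$, we obtain part~\ref{c:clt} from L\'evy's continuity theorem.

For part~\ref{c:abs}, use the identity $\abs x=\frac2\pi\int_0^\infty(1-\cos tx)\,t^{-2}\,dt$. Apply it to $M_n$ and to a variable with distribution $\mathcal N(0,\sigma^2n)$, take expectations, and subtract. By~\eqref{eq:char},
\[
  \Bigl|\E\abs{M_n}-\sigma\sqrt{2n/\pi}\Bigr|
  \leq\int_0^\delta O\bigl(nte^{-n\sigma^2t^2/4}+1\bigr)\,dt+\int_\delta^\infty\frac{2}{t^2}\,dt=O(1).
\]
This completes the proof of Lemma~\ref{lem:clt}.\qed

\end{document}
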